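\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lip}{Lip}
\allowdisplaybreaks

\begin{document}

\title[Monotonicity without boundedness on slabs]{Monotonicity for fractional equations in a half space without boundedness on slabs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonnegative solutions of $(-\Delta)^su=f(u)$ in a half space, with zero exterior data and $f$ locally Lipschitz. Chen, Guo and Wu proved that a nontrivial solution is strictly increasing in $x_n$ if $f(0)\ge0$ and $u$ is bounded on every slab.

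We show that when $f(0)\geq 0$ no boundedness is needed in the plane. In higher dimensions it suffices to control $u$ on finitely many vertical walls of arbitrarily small thickness, and slow polynomial growth on such walls can be allowed. We also remove the condition $f(0)\ge0$ whenever $u$ is bounded on slabs or $f$ is globally Lipschitz.

The proofs move a flat pyramid in place of a plane, using a local maximum principle for antisymmetric functions. As an application, we obtain a Liouville theorem for the fractional Lane--Emden equation in a half space for every exponent $p>1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $0<s<1$ and $\R^n_+=\{x=(x',x_n):x_n>0\}$. This paper concerns the problem
\begin{equation}\label{main}
\begin{cases}
\Ds u=f(u) & \text{in }\R^n_+,\\
u=0 & \text{in }\R^n\setminus\R^n_+,
\end{cases}
\end{equation}
where $f\in C^{0,1}_{loc}([0,\infty))$ throughout, and
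\[
\Ds u(x)=C_{n,s}\,PV\!\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{\alpha}}\,dy,\qquad \alpha:=n+2s .
\]
We write $\br{x}=1+|x|$ and denote by $\mathcal L_{2s}$ the space of functions with $\int|u|\br{x}^{-\alpha}dx<\infty$. A \emph{solution} is a nonnegative function $u\in C(\R^n)\cap C^{1,1}_{loc}(\R^n_+)\cap\mathcal L_{2s}$ that satisfies \eqref{main} pointwise. Continuity across the boundary follows from local boundedness; see \cite[Theorem 1.2]{CGW}. We ask how much must be known about $u$ on the slabs $\Omega_\lambda=\{0<x_n<\lambda\}$ in order to conclude that
\begin{equation}\label{mono}
\frac{\partial u}{\partial x_n}>0\quad\text{in }\R^n_+ .
\end{equation}

For $s=1$, this question goes back to Dancer \cite{Da} and to Berestycki, Caffarelli and Nirenberg \cite{BCN}. If $f(0)\ge0$, positive solutions are monotone when $f$ is globally Lipschitz or $u$ is bounded on slabs; see also Farina \cite{Fa}. In the plane no boundedness is needed, by the rotating line method of Damascelli and Sciunzi \cite{DS} and Farina and Sciunzi \cite{FS}. In higher dimensions, Sciunzi and Vuono \cite{SV} require only a directional form of boundedness on slabs.

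For $0<s<1$, bounded solutions were treated by Fall and Weth \cite{FW} and by Quaas and Xia \cite{QX} for certain classes of nonnegative $f$. Barrios, Del Pezzo, Garc\'ia-Meli\'an and Quaas \cite{BDGQ} proved \eqref{mono} for bounded solutions and every $f\in C^1$, whatever the sign of $f(0)$. Locally Lipschitz $f$ were considered in \cite{BGQ}. The closest result to ours is that of Chen, Guo and Wu \cite[Theorem 1.1]{CGW}, who proved \eqref{mono} under the two hypotheses
\[
f(0)\ge0\qquad\text{and}\qquad u\in L^\infty(\Omega_\lambda)\ \text{ for every }\lambda>0 .
\]

Our first theorem replaces the slabs by the thin vertical walls
\[
\Gamma_i(r,a)=\{x:\ |x_i|<r,\ 0<x_n<a\},\qquad 1\le i\le n-1 .
\]
Let $\Lip(f;J)$ be the Lipschitz constant of $f$ on an interval $J$, and put
\[
L(x)=1+\Lip\big(f;[0,u(x)]\big),\qquad L(E)=\sup_{x\in E}L(x)\quad\text{for }E\subset\R^n .
\]
Thus $L(E)$ is finite if $u$ is bounded on $E$, and also if $f$ is globally Lipschitz.

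\begin{theorem}\label{T1}
Let $n\ge2$ and $f(0)\ge0$, and let $u\not\equiv0$ be a solution of \eqref{main}. Assume that one of the following conditions holds for some $r>0$.
\begin{itemize}
\item[\textbf{(A)}] For $1\le i\le n-2$ and every $a>0$, the function $u$ is bounded on
\[
\Gamma_i(r,a)\cap\{|x_j|<a\text{ for all }j<i\}.
\]
\item[\textbf{(B)}] For $1\le i\le n-1$ and every $a>0$,
\[
L(x)=o(|x|^\gamma)\ \text{ as }|x|\to\infty\text{ in }\Gamma_i(r,a),\qquad \gamma:=\frac{2s^2}{n+1+6s}.
\]
\end{itemize}
Then \eqref{mono} holds. In particular, for $n=2$ it holds for every nontrivial solution.
\end{theorem}

\begin{remark}
Condition (A) is void when $n=2$. When $n=3$ it asks only for boundedness on the sets $\{|x_1|<r,\ 0<x_3<a\}$, with one arbitrarily small $r$. In every dimension it is satisfied if $u$ is bounded on $\{|x_1|<a,\ 0<x_n<a\}$ for all $a$, a directional condition in the spirit of \cite{SV}. Away from the walls, neither (A) nor (B) restricts $u$.
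\end{remark}

Our second theorem removes the sign condition.

\begin{theorem}\label{T2}
Let $n\ge1$, let $f(0)\in\R$ be arbitrary, and let $u\not\equiv0$ be a solution of \eqref{main}. If $u$ is bounded on every slab, or if $f$ is globally Lipschitz, then \eqref{mono} holds.
\end{theorem}

\begin{remark}
Theorem \ref{T2} contains the monotonicity theorems of \cite{BDGQ,BGQ,CGW} quoted above. It is false for $s=1$, since $1-\cos x_n$ solves $-\Delta u=u-1$. We do not know whether (A) and (B) can be dropped altogether when $n\ge3$, or whether Theorem \ref{T1} holds when $f(0)<0$. We do not claim that $\gamma$ is optimal.
\end{remark}

For $f(t)=t^p$, monotonicity leads to nonexistence. Bounded solutions were excluded in \cite{FW,QX} for $1<p<\frac{n-1+2s}{(n-1-2s)_+}$. When $s=1$, every $p>1$ is covered by Chen, Lin and Zou \cite{CLZ} for bounded solutions, and by Dupaigne, Sirakov and Souplet \cite{DSS} for monotone ones. Li and Souplet \cite{LS} recently found another proof, which extends to systems. We prove the fractional counterpart. To our knowledge, the full range of $p$ is new even for bounded solutions.

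\begin{theorem}\label{T3}
Let $n\ge1$, $p>1$ and $f(t)=t^p$. A solution of \eqref{main} that is nondecreasing in $x_n$ vanishes identically. Consequently, there is no nontrivial solution if $n\le2$, and none that satisfies (A) or (B) if $n\ge3$.
\end{theorem}

Three tools are used for Theorems \ref{T1} and \ref{T2}. Given a height $h\ge1$, set
\[
I(z)=\int_{\R^n}\frac{u(y)}{\br{y-z}^{\alpha}}\,dy,\qquad
Q(z)=\int_{\{y_n>h\}}\frac{y_n\,u(y)}{\br{y-z}^{\alpha+2}}\,dy .
\]
The first tool bounds the oscillation of $u$ near the boundary by $Q$, which involves only the values of $u$ above the slab $\Omega_h$. The estimate does not depend on $f(0)$.

\begin{theorem}[Boundary regularity]\label{TH}
Let $u$ be a solution of \eqref{main}, let $0<z_n\le h$, and put $M=L(\{|x'-z'|<3,\ 0<x_n<h+3\})$. Then, with $C=C(n,s,h)$,
\begin{gather}
\int_{\Omega_h}\frac{u(y)}{\br{y-z}^{\alpha+2}}\,dy\le CMQ(z),\label{mass}\\
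|u(x)-u(z)|\le CM^{2+\frac n{2s}}Q(z)\,|x-z|^s\qquad\text{for }|x-z|<\tfrac12 .\label{holder}
\end{gather}
In particular, $Q>0$ unless $u\equiv0$.
\end{theorem}

The second tool takes the place of the narrow region principle in the direct method of moving planes \cite{CLL}. For an open half space $\Sigma$, let $y^*$ be the reflection of $y$ in $\partial\Sigma$, let $d(y)=\operatorname{dist}(y,\partial\Sigma)$, and let
\[
K(x,y)=|x-y|^{-\alpha}-|x-y^*|^{-\alpha}\qquad (x,y\in\Sigma).
\]
We write $w^\pm=\max\{\pm w,0\}$.

\begin{theorem}[Local maximum principle]\label{TM}
Let $w\in C(\R^n)\cap\mathcal L_{2s}$ satisfy $w(y^*)=-w(y)$. Let $z\in\Sigma$, $d(z)\le h$ and $M\ge1$. Assume that in the open set $\Sigma\cap B_1(z)\cap\{w<0\}$ the function $w$ is $C^{1,1}_{loc}$ and $\Ds w\ge Mw$. If $w(z)<0$, then there is $x\in\Sigma\cap B_1(z)$ such that
\begin{equation}\label{lmp}
\frac1{d(x)}\int_\Sigma\chi(y)K(x,y)w(y)\,dy\le CM^{1+\frac1{2s}}\sup_{\Sigma\cap B_3(z)}w^- ,
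\end{equation}
where $\chi(y)=\min\{1,(|y-z|-2)^+\}$ and $C=C(n,s,h)$.
\end{theorem}

Thus, if the weighted integral of $w$ away from $z$ is positive, then $w$ cannot be negative at $z$ without being negative by a definite amount nearby.

The third tool is a quantitative form of the averaging effect of \cite{CGW}. It is a variant of the nonlocal weak Harnack inequality, for which see \cite{RS2}.

\begin{theorem}[Averaging effect]\label{TA}
Let $f(0)\ge0$ and let $u$ be a solution of \eqref{main}. Then $I(x)\le C(n,s)L(x)u(x)$ whenever $x_n\ge1$.
\end{theorem}

To prove Theorem \ref{T1}, we raise the pyramid $0\le x_n\le t-\sum\theta_i|x_i|$ and reflect the part under each face in that face. The idea of tilting to gain compactness comes from \cite{DS,FS}. In the nonlocal problem, each face also interacts with the whole region behind the ridges, where the reflection inequality for that face is unknown. We control this interaction by a change of variables that transfers the mismatch between two reflections from $u$ to the kernel. Quantitative regularity of $u$ is then needed only near the ridges, which lie in the walls.

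Section 2 proves Theorem \ref{TH}, and Section 3 proves Theorems \ref{TM} and \ref{TA}. The monotonicity theorems are proved in Section 4, and the Liouville theorem in Section 5.

\section{Boundary regularity}

In Sections 2--4 we absorb $C_{n,s}$ into $f$ and so take $C_{n,s}=1$. Unless stated otherwise, the constants $C,c>0$ depend only on $n,s,h$. Since $\br{x+y}\le\br x\br y$, we have
\[
I(x)\le\br{x-z}^{\alpha}I(z),\qquad Q(x)\le\br{x-z}^{\alpha+2}Q(z),
\]
and we use these inequalities without comment.

We begin with two linear estimates of a standard kind. The first is a version of \cite[Theorem 5.1]{CS} with explicit dependence on the coefficient.

\begin{lemma}\label{Lsup}
Let $0\le v\in L^1(\R^n)\cap C(\overline{B_1})$, $M\ge1$ and $b\ge0$. Assume that in $B_1\cap\{v>0\}$ the function $v$ is $C^{1,1}_{loc}$ and $\Ds v\le M(v+b)$. Then
\[
\sup_{B_{1/2}}v\le C\big(M^{\frac n{2s}}\|v\|_{L^1}+b\big).
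\]
\end{lemma}

\begin{proof}
Let $\varphi=(1-|x|^2)^{-n}$, and let $m=\max_{B_1}v/\varphi$ be attained at $x^0$. It suffices to bound $m$, and we may assume $v(x^0)>b$. Put $\delta=1-|x^0|$ and $\rho=\varepsilon\delta M^{-1/(2s)}$, where $0<\varepsilon\le\frac12$. The function $m\varphi$ touches $v$ from above at $x^0$, and $|D^2\varphi|\le C\delta^{-2}\varphi(x^0)$ in $B_\rho(x^0)$. Splitting the singular integral at radius $\rho$ gives
\[
2Mv(x^0)\ge\Ds v(x^0)\ge\big(c\rho^{-2s}-C\delta^{-2}\rho^{2-2s}\big)v(x^0)-\rho^{-\alpha}\|v\|_{L^1}.
\]
Hence $(c-C\varepsilon^2-2\varepsilon^{2s})v(x^0)\le\rho^{-n}\|v\|_{L^1}$. For a small fixed $\varepsilon$ we obtain $m\le(2\delta)^nv(x^0)\le CM^{n/(2s)}\|v\|_{L^1}$.
\end{proof}

The second is a local form of the $C^s$ estimate of Ros-Oton and Serra. We deduce it from the interior estimate (see \cite[Section 2]{RS})
\begin{equation}\label{interior}
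\|v\|_{C^s(B_{1/2})}\le C\big(\|v\|_{L^\infty(B_1)}+\|\br{\cdot}^{-\alpha}v\|_{L^1(\R^n)}+\|\Ds v\|_{L^\infty(B_1)}\big).
\end{equation}

\begin{lemma}\label{Lhol}
Let $z\in\R^n_+$ and $B=B_{1/2}(z)$. If $v\in L^1(\R^n)\cap C(\overline B)\cap C^{1,1}_{loc}(B\cap\R^n_+)$ vanishes outside $\R^n_+$, then for $x\in B$,
\[
|v(x)-v(z)|\le C\big(\|v\|_{L^\infty(B)}+\|v\|_{L^1}+\|\Ds v\|_{L^\infty(B\cap\R^n_+)}\big)|x-z|^s .
\]
\end{lemma}

\begin{proof}
Normalize the sum of the norms to be $1$ and replace $v$ by $v\mathbf 1_B$. Then $|v|\le1$ in $\R^n$ and $|\Ds v|\le C$ in $B_{3/8}(z)\cap\R^n_+$.

We claim that $|v|\le C(x_n^+)^s$ in $B_{1/4}(z)$. This is clear if $z_n\ge\frac12$. Otherwise take $\eta\in C_c^\infty(B_{3/8}(z))$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/4}(z)$. The function $\beta=((2x_n-x_n^2)^+)^s$ has constant positive fractional Laplacian in $\Omega_2$. Comparison in $B_{3/8}(z)\cap\R^n_+$ therefore gives $|v|\le C\beta+1-\eta$, which proves the claim.

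With $\rho=\min\{z_n,\frac14\}$, it follows that $|v(x)|\le C(\rho+|x-z|)^s$ in $\R^n$. This proves the lemma for $|x-z|\ge\rho/2$. For $|x-z|<\rho/2$, apply \eqref{interior} to $\rho^{-s}v(z+\rho\,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH}]
Fix a radial $\phi\in C_c^\infty(B_{1/2})$ with $\phi\ge0$ and $\int\phi=1$, and write $\phi_q=\phi(\cdot-q)$.

\emph{Step 1.} We prove \eqref{mass}. Let $q=(z',h+2)$ and test the equation with $\partial_n\phi_q$. This function has integral zero, so
\[
\Big|\int u\,\partial_n\Ds\phi_q\Big|=\Big|\int\big(f(u)-f(0)\big)\partial_n\phi_q\Big|\le CM\int_{B_{1/2}(q)}u\le CMQ(z).
\]
The function $\partial_n\Ds\phi_q$ is bounded, and for $y\notin B_1(q)$,
\[
\partial_n\Ds\phi_q(y)=\alpha\int\phi_q(x)\frac{y_n-x_n}{|y-x|^{\alpha+2}}\,dx .
\]
It is therefore at most $-c\br{y-z}^{-\alpha-2}$ in $\Omega_h$, and its modulus is at most $Cy_n\br{y-z}^{-\alpha-2}$ for $y_n>h$. This gives \eqref{mass}. Consequently,
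\begin{equation}\label{U}
U:=\int_{\R^n_+}\frac{(1+y_n)u(y)}{\br{y-z}^{\alpha+2}}\,dy\le CMQ(z).
\end{equation}

\emph{Step 2.} Let $v=u\mathbf 1_{B_4(z)}$, so that $\|v\|_{L^1}\le CU$. In $B_3(z)\cap\R^n_+$ we have
\begin{equation}\label{eqv}
\Ds v=f(u)-f(0)+g,\qquad g(x):=f(0)+\int_{|y-z|\ge4}\frac{u(y)}{|x-y|^\alpha}\,dy .
\end{equation}
Differentiating under the integral gives $|\partial_ng|+|D^2g|\le CU$ in this set.

Let $x\in B_1(z)\cap\R^n_+$ and $q=x+e_n$. Testing \eqref{eqv} with $\phi_q$ gives $|\int g\phi_q|\le CM\|v\|_{L^1}\le CMU$. Since $\phi$ is even, Taylor's formula gives $|g(q)-\int g\phi_q|\le CU$. Also $|g(x)-g(q)|\le CU$. Hence $|g(x)|\le CMU$, and
\[
|\Ds v|\le M(v+CU)\quad\text{in }B_1(z)\cap\R^n_+ .
\]

\emph{Step 3.} By Lemma \ref{Lsup}, $v\le CM^{n/(2s)}U$ in $B_{1/2}(z)$. Lemma \ref{Lhol} then yields $|u(x)-u(z)|\le CM^{1+n/(2s)}U|x-z|^s$ in this ball. Together with \eqref{U}, this proves \eqref{holder}.
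\end{proof}

\section{The local maximum principle and the averaging effect}

For $x,y\in\Sigma$ we have $|x-y^*|^2=|x-y|^2+4d(x)d(y)$, and so
\begin{equation}\label{K}
K(x,y)=2\alpha\,d(x)d(y)\int_0^1\big(|x-y|^2+4t\,d(x)d(y)\big)^{-\frac\alpha2-1}dt .
\end{equation}
The resulting weight $d(y)\br{y}^{-\alpha-2}$ is familiar from the Harnack inequality for antisymmetric functions \cite{DTV}. If $w(y^*)=-w(y)$ and $w$ is $C^{1,1}$ near $x\in\Sigma$, then folding the integral gives
\begin{equation}\label{fold}
\Ds w(x)=PV\!\int_\Sigma\big(w(x)-w(y)\big)K(x,y)\,dy+b_0\,d(x)^{-2s}w(x),
\end{equation}
where $b_0=b_0(n,s)>0$ is defined by $2\int_\Sigma|x-y^*|^{-\alpha}dy=b_0d(x)^{-2s}$.

\begin{proof}[Proof of Theorem \ref{TM}]
Put
\[
\omega=\sup_{\Sigma\cap B_3(z)}w^-,\qquad \zeta(y)=\min\{1,|y-z|^4\},\qquad W=w+\omega\zeta .
\]
Then $W(z)<0$, while $W\ge0$ on $\partial\Sigma$ and in $\Sigma\cap(B_3(z)\setminus B_1(z))$. So $W$ attains its negative minimum over $\Sigma\cap B_3(z)$ at some $x\in\Sigma\cap B_1(z)$. Write $a=|x-z|$ and $d=d(x)\le h+1$. We have $w(x)<0$ and $\omega a^4\le|w(x)|\le\omega$.

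For $y\in\Sigma\cap B_3(z)$ we have $W(x)-W(y)\le-W^+(y)\le-\chi(y)w(y)$. For the other $y\in\Sigma$ we have $W(x)-W(y)\le-w(y)=-\chi(y)w(y)$. Hence \eqref{fold} gives
\begin{equation}\label{atmin}
-M|w(x)|\le-\int_\Sigma\chi(y) K(x,y)w(y)\,dy+\omega E-b_0d^{-2s}|w(x)|,
\end{equation}
where $E=PV\int_\Sigma(\zeta(y)-\zeta(x))K(x,y)\,dy$. We claim that
\begin{equation}\label{E}
E\le\tfrac12b_0\,a^4d^{-2s}+Cd .
\end{equation}

Let $\rho=|y-x|$ and $\varepsilon>0$. In the region $\rho\ge d$ we have $d(y)\le2\rho$, so $K\le\min\{\rho^{-\alpha},4\alpha d\rho^{-\alpha-1}\}$ by \eqref{K}. Also $\zeta(y)-\zeta(x)\le\varepsilon a^4+C_\varepsilon\min\{1,\rho^4\}$. This region therefore contributes at most $C\varepsilon a^4d^{-2s}+C_\varepsilon d$ to $E$.

The ball $\rho<d$ lies in $\Sigma$, and in it
\[
\zeta(y)-\zeta(x)\le|y-z|^4-a^4\le4a^2(x-z)\cdot(y-x)+C(a^2\rho^2+\rho^4).
\]
The linear term has principal value zero against $\rho^{-\alpha}$, and $|x-y^*|\ge d$. By Young's inequality, this ball contributes at most
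\[
Cd^{-2s}(a^3d+a^2d^2+d^4)\le\varepsilon a^4d^{-2s}+C_\varepsilon d .
\]
Choosing $\varepsilon$ small proves \eqref{E}.

From \eqref{atmin} and \eqref{E},
\[
\int_\Sigma\chi(y) K(x,y)w(y)\,dy\le\big(M-\tfrac12b_0d^{-2s}\big)|w(x)|+C\omega d .
\]
The bracket is positive only if $1\le CM^{1/(2s)}d$. So the right side is at most $CM^{1+1/(2s)}\omega d$, which is \eqref{lmp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
Take a standard cut-off $\eta\in C_c^\infty(B_{1/2}(x))$ with $0\le\eta\le1=\eta(x)$, and let $v=u-u(x)\eta$. Since $v(x)=0$ and $v\ge0$ outside $B_{1/2}(x)$, the function $v$ has a global minimum $v(\bar x)\le0$ with $|\bar x-x|\le\frac12$. In particular $u(\bar x)\le u(x)$. As $|\bar x-y|\le\br{x-y}$, we have
\[
\Ds v(\bar x)\le-\int\frac{v(y)-v(\bar x)}{\br{x-y}^\alpha}\,dy\le-I(x)+Cu(x).
\]
On the other hand, $f(0)\ge0$ gives
\[
\Ds v(\bar x)\ge f(u(\bar x))-Cu(x)\ge-(L(x)+C)u(x).
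\]
The two inequalities prove the theorem.
\end{proof}

\section{Monotonicity}

Throughout this section $u\not\equiv0$ is a solution of \eqref{main}. We use the usual notation
\[
\Sigma_\lambda=\{x_n<\lambda\},\qquad x^\lambda=(x',2\lambda-x_n),\qquad w_\lambda(x)=u(x^\lambda)-u(x).
\]
Then $u$ is nondecreasing in $x_n$ if and only if $w_\lambda\ge0$ in $\Sigma_\lambda$ for all $\lambda>0$. By the following Hopf type lemma (compare \cite{LC}), this is all we need to prove.

\begin{lemma}\label{Lhopf}
If $u$ is nondecreasing in $x_n$, then \eqref{mono} holds.
\end{lemma}

\begin{proof}
Let $z_n=\lambda>0$. In this proof, constants may depend on $u$, $f$ and $z$. Take $\eta\in C_c^\infty(B_{\lambda/2}(z))$, radial about $z$, with $0\le\eta\le1$ and $\eta=1$ near $z$. Put $\varphi=(\lambda-x_n)\eta$. The function $\Ds\varphi$ is antisymmetric and Lipschitz, so $|\Ds\varphi|\le Cd$ in $\Sigma_\lambda$.

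Suppose that $W=w_\lambda-\varepsilon\varphi$ is negative somewhere in $\Sigma_\lambda$. Then it attains its minimum over $\Sigma_\lambda$ at a point $x\in B_{\lambda/2}(z)$, and $0\le w_\lambda(x)\le\varepsilon d(x)$. The equation gives $\Ds W(x)\ge-C\varepsilon d(x)$. Since $u\not\equiv0$ in $\{y_n>2\lambda\}$, formulas \eqref{K} and \eqref{fold} give
\[
\Ds W(x)\le-\int_{\{y_n<0\}}u(y^\lambda)K(x,y)\,dy\le-c\,d(x).
\]
This is impossible for small $\varepsilon>0$. Hence $w_\lambda\ge\varepsilon\varphi$ in $\Sigma_\lambda$, and $2\partial_nu(z)\ge\varepsilon$.
\end{proof}

We shall use Theorem \ref{TM} in the following form.

\begin{lemma}\label{Lpsi}
Let $\Sigma$ be the half space below a nonvertical hyperplane, and let $w(y)=u(y^*)-u(y)$. Suppose that $z\in\Sigma$, $d(z)\le h$ and $w(z)<0$. Then there is a Lipschitz function $\psi\ge0$ on $\R^n$, vanishing outside $\Sigma$, such that
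\begin{gather}
\int\psi\le C,\qquad|\nabla\psi(y)|\le C\br{y-z}^{-\alpha-2}\quad\text{a.e. in }\R^n,\label{psi1}\\
\psi(y)\ge c\,d(y)\br{y-z}^{-\alpha-2}\quad\text{in }\Sigma\setminus B_3(z),\label{psi2}\\
\int u(y)\psi(y^*)\,dy-\int u(y)\psi(y)\,dy\le CL(B_1(z))^{1+\frac1{2s}}\sup_{\Sigma\cap B_3(z)}w^- .\label{psi3}
\end{gather}
\end{lemma}

\begin{proof}
If $y\in\Sigma$ and $w(y)<0$, then $0\le u(y^*)<u(y)$ and $y^*_n>y_n>0$. So $w$ is $C^{1,1}$ near $y$ and $\Ds w(y)\ge L(y)w(y)$. Thus Theorem \ref{TM} applies with $M=L(B_1(z))$. Let $x$ be the point it provides, and set $\psi=\chi K(x,\cdot)/d(x)$ in $\Sigma$.

In $\Sigma\setminus B_2(z)$, the quantity $|x-y|^2+4t\,d(x)d(y)$ is comparable to $\br{y-z}^2$, uniformly for $0\le t\le 1$. Its gradient in $y$ and $d(y)$ are both bounded by $C\br{y-z}$, and $|\nabla(\chi d)|\le C$. Hence \eqref{K} gives $\psi\le C\br{y-z}^{-\alpha-1}$, together with \eqref{psi1} and \eqref{psi2}. In particular both integrals in \eqref{psi3} are finite, and \eqref{psi3} is \eqref{lmp}.
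\end{proof}

From now on we fix $\Lambda\ge1$ and put
\[
h=5\Lambda,\qquad\kappa=3+\frac{n+1}{2s}=\frac s\gamma .
\]
We first treat horizontal planes, where the argument is simplest.

\begin{proof}[Proof of Theorem \ref{T2}]
Under either hypothesis, $M:=L(\Omega_{h+3})$ is finite. Let $0\le\lambda<\mu\le\Lambda$ with $\delta:=\mu-\lambda<\frac14$. Assume that $w_\lambda\ge0$ in $\Sigma_\lambda$, and suppose that $w_\mu(z)<0$ for some $z\in\Sigma_\mu$. Then $z\in\Omega_\mu$. Let $\psi$ be given by Lemma \ref{Lpsi} with $\Sigma=\Sigma_\mu$.

\emph{Step 1.} We bound the left side of \eqref{psi3} from below. If $y_n>h$, then $|y^\mu-z|>3$ and $d(y^\mu)\ge y_n/2$. So \eqref{psi2} gives
\[
\int_{\{y_n>h\}}u(y)\psi(y^\mu)\,dy\ge cQ(z).
\]
Next, $w_\lambda\ge0$ in $\Sigma_\lambda$, and $\psi(y+2\delta e_n)=0$ for $y_n\ge\lambda$. Hence
\[
\int_{\{\lambda<y_n<2\lambda\}}u(y)\psi(y^\mu)\,dy=\int_{\Omega_\lambda}u(y^\lambda)\psi(y+2\delta e_n)\,dy\ge\int_{\Omega_\mu}u(y)\psi(y+2\delta e_n)\,dy .
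\]
By \eqref{psi1} and \eqref{mass}, the last integral differs from $\int u\psi$ by at most $CM\delta Q(z)$. So the left side of \eqref{psi3} is at least $(c-CM\delta)Q(z)$.

\emph{Step 2.} For $y\in\Omega_\mu\cap B_3(z)$, put $\tilde y=y^\lambda$ if $y_n<\lambda$, and $\tilde y=y$ otherwise. Then $u(\tilde y)\ge u(y)$ and $|\tilde y-y^\mu|\le2\delta$. Estimate \eqref{holder}, centered at $y^\mu$, gives $w_\mu^-(y)\le CM^{2+n/(2s)}\delta^sQ(z)$. So the right side of \eqref{psi3} is at most $CM^\kappa\delta^sQ(z)$.

\emph{Step 3.} Since $Q(z)>0$, we obtain $c\le CM\delta+CM^\kappa\delta^s$. This fails if $\delta\le\delta_0$, where $\delta_0>0$ depends only on $n,s,\Lambda,M$. Hence the inequality $w_\lambda\ge0$ passes from $\lambda$ to every $\mu\le\Lambda$ in $(\lambda,\lambda+\delta_0]$. It holds for $\lambda=0$, and therefore for all $\lambda\le\Lambda$. As $\Lambda$ is arbitrary, Lemma \ref{Lhopf} completes the proof.
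\end{proof}

We now introduce the pyramids. Let $n\ge2$ and fix slopes $\theta_1,\dots,\theta_{n-1}>0$. For $0\le t\le\Lambda$ and $\sigma\in\{-1,1\}^{n-1}$, define
\begin{gather*}
P_t=\Big\{0\le y_n\le t-\sum_{i<n}\theta_i|y_i|\Big\},\qquad O_\sigma=\{\sigma_iy_i\ge0\text{ for all }i<n\},\\
\ell_{t,\sigma}(y)=t-\sum_{i<n}\sigma_i\theta_iy_i,\qquad N_\sigma=(\sigma_1\theta_1,\dots,\sigma_{n-1}\theta_{n-1},1).
\end{gather*}
The upper face of $P_t\cap O_\sigma$ lies in the hyperplane $y_n=\ell_{t,\sigma}(y)$. The reflection in this hyperplane is
\begin{equation}\label{refl}
R_{t,\sigma}y=y+2|N_\sigma|^{-2}\big(\ell_{t,\sigma}(y)-y_n\big)N_\sigma .
\end{equation}
Note that $|N_\sigma|\ge1$ does not depend on $\sigma$. Finally, put
\begin{gather*}
D_i=\Gamma_i(10,h+3)\cap\{|x_j|<2\Lambda/\theta_j\text{ for all }j<n\},\\
M_i=L(D_i),\qquad\Theta=\sum_{i<n}\theta_i^sM_i^\kappa .
\end{gather*}

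\begin{proposition}\label{Ppyr}
Let $f(0)\ge0$. There is $\varepsilon_0=\varepsilon_0(n,s,\Lambda)>0$ such that, if $\Theta\le\varepsilon_0$, then
\[
u(R_{t,\sigma}y)\ge u(y)\qquad\text{for all }t\in[0,\Lambda],\ \sigma\in\{-1,1\}^{n-1},\ y\in P_t\cap O_\sigma .
\]
\end{proposition}

\begin{proof}
We take $\varepsilon_0\le1/(200\Lambda)$, so that $\sum\theta_i\le\sum\theta_iM_i\le\Theta\le1/(200\Lambda)$. Define
\[
m(t)=\max_\sigma\ \max_{y\in P_t\cap O_\sigma}\big(u(R_{t,\sigma}y)-u(y)\big)^- .
\]
Since $P_t=tP_1$ and $P_1$ is compact, $m$ is continuous on $[0,\Lambda]$, and $m(0)=0$. We shall find $m_0>0$, independent of $t$, such that $m(t)>0$ implies $m(t)\ge m_0$. This forces $m\equiv0$.

Fix $t$ with $m(t)>0$, and omit $t$ from the symbols $\ell$ and $R$. Choose $\sigma$ and $z\in P_t\cap O_\sigma$ such that $w:=u\circ R_\sigma-u$ is negative at $z$. Then $z$ lies in $\Sigma:=\{y_n<\ell_\sigma(y)\}$ and $d(z)\le\Lambda$. Let $\psi$ be given by Lemma \ref{Lpsi}.

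\emph{Step 1. Comparison of the reflections.}
For $y\in\R^n$, let
\[
J(y)=\{i<n:\sigma_iy_i<0\},\qquad\vartheta(y)=\sum_{i\in J(y)}\theta_i ,
\]
and let $\tau=\tau(y)$ be obtained from $\sigma$ by changing the signs with index in $J(y)$. Then $y\in O_\tau$. Since $z\in O_\sigma$, we have $|y_i|+|z_i|\le|y-z|$ for $i\in J(y)$. Hence
\begin{equation}\label{ell}
0\le\ell_\sigma(y)-\ell_\tau(y)\le2\vartheta(y)|y-z|,\qquad\ell_\tau(y)\le\Lambda,\qquad|N_\sigma-N_\tau|\le2\vartheta(y).
\end{equation}
In particular $P_t\subset\overline\Sigma$. For $y\in\Sigma\cap\R^n_+$, put $\tilde y=R_{\tau(y)} y$ if $y\in P_t$, and $\tilde y=y$ otherwise. We claim that
\begin{equation}\label{tilde}
u(\tilde y)\ge u(y)-m(t),\qquad|\tilde y-R_\sigma y|\le4\Lambda\vartheta(y)\br{y-z}.
\end{equation}
The first inequality follows from the definition of $m$. The second follows from \eqref{refl} and \eqref{ell}, using $0\le\ell_\tau(y)-y_n\le\Lambda$ if $y\in P_t$, and $\ell_\tau(y)<y_n<\ell_\sigma(y)$ if $y\notin P_t$.

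\emph{Step 2. The mass behind the ridges.}
We show that
\begin{equation}\label{X}
X:=\int\frac{\vartheta(y)u(y)}{\br{y-z}^\alpha}\,dy\le C\Theta Q(z).
\end{equation}
Fix $i<n$ and put $\hat z=z-z_ie_i$. If $\sigma_iy_i<0$, then $|y-z|\ge|y-\hat z|$. Let $q^1$ be a minimum point of $u$ on the closed unit ball centered at $(z',h+2)$, so that $u(q^1)\le CQ(z)$. Let $q^2=(\hat z',1)\in D_i$. Then
\[
\int_{\{\sigma_iy_i<0\}}\frac{u(y)}{\br{y-z}^\alpha}\,dy\le\min\{I(z),I(\hat z)\}\le C\min\{I(q^1),I(q^2)\}.
\]
Let $q$ be whichever of $q^1,q^2$ gives the smaller value of $u$. Then $u(q)\le CQ(z)$ and $L(q)\le L(q^2)\le M_i$. By Theorem \ref{TA}, $I(q)\le CM_iQ(z)$. Multiplying by $\theta_i$ and summing over $i$ gives \eqref{X}.

\emph{Step 3. The left side of \eqref{psi3}.}
Let $y_n>h$. Since $(R_\sigma z)_n\le2\Lambda$, we have $3<|R_\sigma y-z|\le|y-z|+2\Lambda$. By \eqref{psi2} and \eqref{ell},
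\[
\psi(R_\sigma y)\ge c\,\frac{(y_n-\ell_\sigma(y))^+}{\br{y-z}^{\alpha+2}}\ge c\,\frac{y_n/2-2\vartheta(y)|y-z|}{\br{y-z}^{\alpha+2}} .
\]
Therefore
\begin{equation}\label{high}
\int_{\{y_n>h\}}u(y)\psi(R_\sigma y)\,dy\ge cQ(z)-CX .
\end{equation}

By \eqref{refl}, each isometry $R_\tau$ maps $P_t\cap O_\tau$ into $O_\tau\cap\{y_n\le2\Lambda\}$. The images for different $\tau$ thus overlap only in null sets. So, up to null sets, $y\mapsto\tilde y$ is injective and measure preserving on $P_t$. Using \eqref{tilde} and $\int\psi\le C$, we obtain
\begin{align*}
\int_{\{y_n\le h\}}u(y)\psi(R_\sigma y)\,dy&\ge\int_{P_t}u(\tilde y)\psi(R_\sigma\tilde y)\,dy\\
&\ge\int_{\Sigma\cap\R^n_+}u(y)\psi(R_\sigma\tilde y)\,dy-Cm(t).
\end{align*}
Here we could enlarge the domain because $\psi(R_\sigma\tilde y)=\psi(R_\sigma y)=0$ for $y\in(\Sigma\cap\R^n_+)\setminus P_t$. By \eqref{tilde},
\[
|R_\sigma\tilde y-y|\le4\Lambda\vartheta(y)\br{y-z}\le\tfrac12\br{y-z},
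\]
so \eqref{psi1} gives $|\psi(R_\sigma\tilde y)-\psi(y)|\le C\vartheta(y)\br{y-z}^{-\alpha-1}$. Combining this with \eqref{X} and \eqref{high}, we find
\begin{equation}\label{left}
\int u(y)\psi(R_\sigma y)\,dy-\int u\psi\,dy\ge(c-C\Theta)Q(z)-Cm(t).
\end{equation}

\emph{Step 4. The right side of \eqref{psi3}.}
Write $M=L(B_1(z))$. Let $y\in\Sigma\cap B_3(z)$ with $w(y)<0$, so that $y_n>0$. Put $\xi=R_\sigma y$. By \eqref{tilde},
\[
w^-(y)\le m(t)+|u(\tilde y)-u(\xi)|,\qquad|\tilde y-\xi|\le16\Lambda\vartheta(y)<\tfrac12 .
\]
If $J(y)$ is empty, then $\tilde y=\xi$. Otherwise choose $i\in J(y)$ with $\theta_i$ largest. Then $\vartheta(y)\le n\theta_i$ and $|z_i|<3$. Since $\ell_\sigma(y)\le2\Lambda$, formula \eqref{refl} gives $0<\xi_n\le4\Lambda$ and $|\xi'-y'|<1$. Moreover $|z_j|+7\le2\Lambda/\theta_j$ for all $j<n$. It follows that $D_i$ contains both $B_1(z)\cap\R^n_+$ and the column $\{|x'-\xi'|<3,\ 0<x_n<h+3\}$. Thus $M\le M_i$, and \eqref{holder} gives
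\[
|u(\tilde y)-u(\xi)|\le CM_i^{2+\frac n{2s}}\theta_i^sQ(z).
\]
We conclude that
\begin{equation}\label{right}
M^{1+\frac1{2s}}\sup_{\Sigma\cap B_3(z)}w^-\le M^{1+\frac1{2s}}m(t)+C\Theta Q(z).
\end{equation}

\emph{Step 5. Conclusion.}
Insert \eqref{left} and \eqref{right} into \eqref{psi3}. If $\varepsilon_0$ is small in terms of $n,s,\Lambda$, we obtain
\[
m(t)\ge c\,Q(z)\,L(B_1(z))^{-1-\frac1{2s}} .
\]
For $z$ in the compact set $P_\Lambda$, the right side is bounded below by some $m_0>0$. This number depends on $u$ and on the slopes, but not on $t$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Replacing $u(x)$ by $u(rx/10)$ and $f$ by $(r/10)^{2s}f$, we may assume $r=10$. We claim that the slopes can be chosen so that $\Theta$ is smaller than any given $\varepsilon>0$.

Under (A), choose $\theta_1,\dots,\theta_{n-1}$ in this order. Once the $\theta_j$ with $j<i$ are fixed, we have
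\[
D_i\subset\Gamma_i(10,h+3)\cap\{|x_j|<2\Lambda/\theta_j\text{ for all }j<i\},
\]
and the set on the right does not depend on $\theta_i,\dots,\theta_{n-1}$. The function $u$ is bounded on it. For $i\le n-2$ this follows from (A), and for $i=n-1$ the set is bounded. We can therefore choose $\theta_i$ so that $\theta_i^sM_i^\kappa<\varepsilon/n$, whatever the later choices are.

Under (B), take all $\theta_i$ equal to $\theta$ and let $\theta\to0$. Then $D_i\subset B_{C/\theta}$, so $M_i=o(\theta^{-\gamma})$. Since $\gamma\kappa=s$, we get $\Theta\to0$. This proves the claim.

Take a sequence of slopes along which $\Theta\to0$. Then every $\theta_i\to0$. Let $0<\lambda\le\Lambda$ and $y\in\Omega_\lambda$, and choose $\sigma$ with $y\in O_\sigma$. Eventually $y\in P_\lambda$, and $R_{\lambda,\sigma}y\to y^\lambda$. Proposition \ref{Ppyr} gives $u(y^\lambda)\ge u(y)$. As $\Lambda$ is arbitrary, $u$ is nondecreasing in $x_n$, and Lemma \ref{Lhopf} gives \eqref{mono}.
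\end{proof}

\section{A Liouville theorem}

We now restore $C_{n,s}$, so that $\Ds$ has symbol $|\xi|^{2s}$. Constants may also depend on $p$. As in \cite{Da,LS}, we study the limit of $u$ as $x_n\to\infty$. The weighted contraction for Bessel potentials in Step 4 below is the device used for $s=1$ by Li and Souplet \cite{LS}. Their reduction to $\R^{n-1}$ rests on the splitting $\Delta=\Delta_{x'}+\partial_n^2$, which is not available here. Step 3 replaces it.

\begin{proof}[Proof of Theorem \ref{T3}]
The last assertion follows from the first and from Theorems \ref{T1} and \ref{T2}, since slabs are bounded when $n=1$. Suppose then that $u\not\equiv0$ is nondecreasing in $x_n$. By Lemma \ref{Lhopf}, \eqref{mono} holds.

\emph{Step 1. Stability and local bounds.} This step is standard; compare \cite{DDW}. The function $v=u(\cdot+e_n)-u$ is nonnegative in $\R^n$. In $\R^n_+$ it is positive and satisfies $\Ds v\ge pu^{p-1}v$. Multiply by $\varphi^2/v$, where $\varphi\in C^1_c(\R^n_+)$, and use
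\[
\big(v(x)-v(y)\big)\Big(\frac{\varphi^2}{v}(x)-\frac{\varphi^2}{v}(y)\Big)\le\big(\varphi(x)-\varphi(y)\big)^2 .
\]
This gives
\begin{equation}\label{stab}
p\int u^{p-1}\varphi^2\le\frac{C_{n,s}}2\iint\frac{(\varphi(x)-\varphi(y))^2}{|x-y|^\alpha}\,dx\,dy=\|(-\Delta)^{s/2}\varphi\|_{L^2}^2 .
\end{equation}

Let $q_n\ge3$. Take a standard cut-off $\eta\in C_c^\infty(B_2(q))$ with $0\le\eta\le1$ and $\eta=1$ on $B_1(q)$, and a large integer $k=k(n,p)$. By convexity, $\Ds\eta^k\le k\eta^{k-1}\Ds\eta\le C\eta^{k-1}$. Hence
\[
\int u^p\eta^k\le C\int u\eta^{k-1}\le C\Big(\int u^p\eta^k\Big)^{1/p}.
\]
So $\int_{B_1(q)}u\le C$. By monotonicity this holds for all $q\in\R^n$, and therefore $I\le C$ in $\R^n$.

Next take $\varphi=u\eta^k$ in \eqref{stab} and subtract the equation tested with $u\eta^{2k}$. We obtain
\[
(p-1)\int u^{p+1}\eta^{2k}\le\frac{C_{n,s}}2\iint u(x)u(y)\frac{(\eta^k(x)-\eta^k(y))^2}{|x-y|^\alpha}\,dx\,dy .
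\]
The integrand vanishes unless $x$ or $y$ lies in $B_2(q)$. Since $\eta$ is Lipschitz,
\[
(\eta^k(x)-\eta^k(y))^2\le C|x-y|^2\big(\eta(x)\eta(y)\big)^{k-1}+C\min\{1,|x-y|^{2k}\}.
\]
Using the Cauchy--Schwarz inequality for the first term and $I\le C$ for the second, we bound the double integral by
\[
C\int u^2\eta^{2k-2}+C\le C\Big(\int u^{p+1}\eta^{2k}\Big)^{\frac2{p+1}}+C .
\]
Thus $\int_{B_1(q)}u^{p+1}\le C$, uniformly in $q$.

\emph{Step 2. The limit profile.} Let $\bar u(x')=\lim_{x_n\to\infty}u(x',x_n)>0$ and $V=\bar u^{p-1}$. We also regard these as functions on $\R^n$. By monotone convergence, $\bar u^{p+1}$ is uniformly locally integrable and $\Ds\bar u=V\bar u$ in $\mathcal D'(\R^n)$. If $n=1$, then $\bar u$ is a positive constant, which is already a contradiction. From now on $n\ge2$.

Translating test functions upward shows that \eqref{stab} holds with $V$ in place of $u^{p-1}$ for all $\varphi\in C^\infty_c(\R^n)$. Apply it to $R^{-1/2}\phi(x')\phi_0(x_n/R)$, with $\phi,\phi_0$ smooth and compactly supported, and let $R\to\infty$. By Plancherel's theorem, followed by density and Fatou's lemma,
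\begin{equation}\label{stab2}
p\int_{\R^{n-1}}V|\phi|^2\le\|(-\Delta_{x'})^{s/2}\phi\|^2_{L^2(\R^{n-1})}\qquad\text{for all }\phi\in H^s(\R^{n-1}).
\end{equation}

\emph{Step 3. A solution of the linear equation joining $0$ to $\bar u$.} We first note that $\Ds u\le u^p$ in $\mathcal D'(\R^n)$. Indeed, let $\beta$ be smooth and convex, with $0\le\beta'\le1$ and $\beta=0$ near $(-\infty,0]$. Then $\beta(u)\in C^{1,1}_{loc}(\R^n)$. We have $\Ds\beta(u)\le\beta'(u)u^p$ in $\R^n_+$, and $\Ds\beta(u)\le0$ elsewhere. Now let $\beta(t)\to t^+$.

Let $G$ be the kernel of $(1+\Ds)^{-1}$, which is positive, radial and integrable. If $\varphi$ is smooth and bounded with bounded derivatives, then $\varphi=G*(\varphi+\Ds\varphi)$. Apply this to mollifications of $u$ and $\bar u$, and pass to the limit. For the order preserving linear operator $Av=G*((1+V)v)$, we obtain
\[
u\le Au,\qquad A\bar u=\bar u\qquad\text{a.e. in }\R^n .
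\]
So $A^ju$ increases to a function $g$ with $Ag=g$ and $u\le g\le\bar u$ a.e. The operator $A$ commutes with translations and reflections in $x_n$, and $u(x',x_n)+u(x',-x_n)\le\bar u(x')$. Hence $g$ is nondecreasing in $x_n$, and
\[
g(x',x_n)+g(x',-x_n)\le\bar u(x')\quad\text{a.e.}
\]
Since $g\ge u$, it follows that $g(x',+\infty)=\bar u(x')$ and $g(x',-\infty)=0$ for a.e. $x'$.

Put $H=g(\cdot+e_n)-g$. Then $H\ge0$, $AH=H$, and $\int_\R H\,dx_n=\bar u(x')$ for a.e. $x'$. For $\nu>0$ define
\[
\Psi_\nu(x')=\int_\R H(x',x_n)e^{-i\nu x_n}\,dx_n .
\]
Then $|\Psi_\nu|\le\bar u$, and $\Psi_\nu\to\bar u$ a.e. as $\nu\to0$. By Fubini's theorem, $\Psi_\nu=G_\nu*((1+V)\Psi_\nu)$ in $\R^{n-1}$, where $G_\nu=\int_\R Ge^{-i\nu x_n}dx_n$ is integrable and has the smooth symbol $(1+(\nu^2+|\xi'|^2)^s)^{-1}$. Hence $(\nu^2-\Delta_{x'})^s\Psi_\nu=V\Psi_\nu$ in $\mathcal S'(\R^{n-1})$. Since $V\Psi_\nu$ is uniformly locally integrable, this gives
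\begin{equation}\label{bessel}
\Psi_\nu=\mathcal J*(V\Psi_\nu),\qquad\mathcal J(x')=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-\nu^2t}\,\frac{e^{-|x'|^2/(4t)}}{(4\pi t)^{(n-1)/2}}\,dt .
\end{equation}

\emph{Step 4. We show that $\Psi_\nu=0$.} Choose $\delta\in(0,1)$ so that $c_\delta:=(1-\delta)^{-(n-1)/2}<p$, and put $\varepsilon=\nu\sqrt{\delta/2}$. Then
\[
\varepsilon|x'|\le\frac{\delta|x'|^2}{4t}+\frac{\nu^2t}2\qquad\text{for all }t>0.
\]
Inserting this in \eqref{bessel}, we get $e^{\varepsilon|x'|}\mathcal J(x')\le\widetilde{\mathcal J}(x')$, where $\widetilde{\mathcal J}$ is a positive integrable kernel with symbol
\[
a(\xi')=c_\delta\Big(\frac{\nu^2}2+\frac{|\xi'|^2}{1-\delta}\Big)^{-s}.
\]
The multiplier $a(D)^{1/2}$ maps $L^2$ into $H^s$, and $|\xi'|^{2s}a(\xi')\le c_\delta$. By \eqref{stab2}, the operator $S=V^{1/2}a(D)^{1/2}$ on $L^2(\R^{n-1})$ satisfies $\|S\|^2\le c_\delta/p$. If both $F$ and $V^{1/2}F$ lie in $L^2$, then $SS^*F=V^{1/2}\widetilde{\mathcal J}*(V^{1/2}F)$. By monotone convergence,
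\[
\big\|V^{1/2}\widetilde{\mathcal J}*(V^{1/2}F)\big\|_{L^2}\le\frac{c_\delta}p\|F\|_{L^2}\qquad\text{for all }0\le F\in L^2(\R^{n-1}).
\]

Take $F=e^{-\varepsilon|x'|}V^{1/2}|\Psi_\nu|$. It lies in $L^2$, because $F^2\le e^{-2\varepsilon|x'|}\bar u^{p+1}$. By \eqref{bessel}, $F\le V^{1/2}\widetilde{\mathcal J}*(V^{1/2}F)$. Since $c_\delta<p$, we conclude that $F=0$. Thus $\Psi_\nu=0$ a.e. for every $\nu>0$. Letting $\nu\to0$ along a sequence gives $\bar u=0$ a.e., a contradiction.
\end{proof}

\end{document}
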